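\documentclass[a4paper,UKenglish,cleveref,numberwithinsect]{lipics-v2021}
\usepackage{amsmath,amssymb,booktabs}
\nolinenumbers
\newcommand{\nat}{\mathbb{N}}
\newcommand{\qin}{q_{\mathit{in}}}
\newcommand{\Synchro}{\textsc{Synchro}}
\newcommand{\Reach}{\textsc{Reach}}
\newcommand{\Live}{\textsc{Live}}
\newcommand{\RepCover}{\textsc{RepCover}}
\newcommand{\st}[1]{\mathit{#1}}
\newcommand{\ms}[1]{\mathrm{#1}}
\newcommand{\cput}{\mathsf{put}}
\newcommand{\cget}{\mathsf{get}}
\newcommand{\force}{\mathsf{force}}
\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\inc}[1]{#1{+}}
\newcommand{\dec}[1]{#1{-}}
\newcommand{\tz}[1]{#1{=}0}

\title{The Decidability Frontier of Parameterised Networks with Non-Blocking Rendez-Vous}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Formal languages and automata theory}
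\keywords{Parameterised verification, condition variables, Petri nets, decidability}

\begin{document}
\maketitle

\begin{abstract}
We study networks of identical finite-state processes that communicate by non-blocking rendez-vous and broadcast, the counterparts of Java's \texttt{notify} and \texttt{notifyAll}. The synchronization problem asks whether all the processes can be gathered in one state. We classify it by the \emph{signature} of the protocol, a graph that records which messages are awaited together and which are awaited in succession. For every signature the problem is either Ackermann-complete or undecidable, and a simple criterion tells which. On the decidable side, reachability, deadlock and fair liveness are decidable too, even with locks and shared finite variables. This covers finite-state threads with condition variables, for any number of threads. On the other side, two messages awaited in both orders suffice for undecidability, even if each waiting state has a single outgoing transition. This answers a question of Guillou, Sangnier and Sznajder. We answer a second question of theirs by showing that repeated coverability is undecidable for wait-only protocols that use both primitives.
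\end{abstract}

\section{Introduction}

\emph{Verification of multithreaded programs.} Threads commonly coordinate through condition variables. A thread suspends itself with \texttt{wait}, and another one wakes up one waiting thread with \texttt{notify}, or all of them with \texttt{notifyAll}. A notification that finds nobody waiting is lost. The typical bug is therefore a thread that sleeps forever, or a program in which all threads sleep. Excluding such bugs takes more than showing that no thread enters an error state.

\noindent\emph{Parameterised verification.} When the number of threads is not fixed, one asks for a single analysis that covers every size of the system. What can be decided depends on the communication primitive (see~\cite{Esp14} for a survey). With blocking rendez-vous, it takes polynomial time to decide whether one process can reach a given state (coverability) and whether all processes can gather there (synchronization)~\cite{GS92,BER21}. With broadcast, coverability is decidable and liveness is not~\cite{EFM99}.

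\noindent\emph{Considering lost notifications.} Delzanno, Raskin and Van Begin modelled \texttt{notify} by a \emph{non-blocking} rendez-vous~\cite{DRV02}. In the corresponding extension of Petri nets, coverability is decidable, but reachability and LTL model checking are not~\cite{RV04}. Guillou, Sangnier and Sznajder~\cite{GSS23} showed that coverability in parameterised networks with this primitive is \textsc{Expspace}-complete. They also showed that synchronization is undecidable, even for \emph{wait-only} protocols, in which a waiting process cannot act on its own. They asked which further restrictions make it decidable, and proposed as a candidate the protocols in which each waiting state receives only one message. For wait-only protocols with broadcast alone, they later proved synchronization Ackermann-complete and repeated coverability decidable~\cite{GSS25}. They left repeated coverability open when both primitives are present~\cite{GSS24}. Petri nets have also been used to check condition variables for a given set of threads~\cite{GGHA18}. We know of no exact procedure for deadlock or liveness with \texttt{notify} and an arbitrary number of threads.

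\noindent\emph{Our contributions.} We attach to a protocol a graph, its \emph{signature}, that describes how its processes wait. We prove that synchronization is Ackermann-complete for the signatures that we call \emph{tame}, and undecidable for all the others (\cref{thm:main}). The classification covers all protocols, wait-only or not, with or without broadcast.

For tame signatures we decide much more than synchronization: reachability between semilinear sets, deadlock and fair liveness, in a model with locks and shared variables (\cref{sec:tame}). Condition variables are tame. A lost notification looks like a zero test, and an execution may contain any number of them. We show that, for condition variables and more generally outside a part of the signature called its core, it suffices to check a bounded number of these tests.

The candidate restriction of~\cite{GSS23} turns out to be undecidable (\cref{sec:undec}). It is enough that some processes wait for $a$ and then for $b$, while others wait for $b$ and then for $a$. Finally, we show that repeated coverability is undecidable for wait-only protocols with both primitives (\cref{sec:rep}). Three routine proofs are given in the appendix.

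\section{Networks with Non-Blocking Semantics}\label{sec:def}

We write $\nat^Q$ for the multisets over a finite set $Q$, and identify $q\in Q$ with the multiset that contains only $q$.

\subsection{Nets and Protocols}

\begin{definition}
A \emph{net} consists of finite sets $Q$ of states and $\Sigma$ of messages, a set of \emph{receptions} $(q,?m,q')$ with $q,q'\in Q$ and $m\in\Sigma$, and a finite set of \emph{actions} $(\st{pre},\st{op},\st{post})$ with $\st{pre},\st{post}\in\nat^Q$ and $\st{op}\in\{\tau\}\cup\{!m,\,!!m\mid m\in\Sigma\}$. It is \emph{conservative} if $\st{pre}$ and $\st{post}$ have the same size in every action. A \emph{protocol} is a net in which each $\st{pre}$ and $\st{post}$ is a single state, together with an initial state $\qin$ and a final state $q_f$.
\end{definition}

A state \emph{listens} to $m$ if it is the source of a reception of $m$, and $R(m)$ is the set of these states. A \emph{configuration} is an element of $\nat^Q$. A \emph{step} from $C$ to $C'$ is given by an action $(\st{pre},\st{op},\st{post})$, a multiset $r$ of receptions and a multiset $D$ of \emph{bystanders} such that
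\[
C=\st{pre}+\st{src}(r)+D,\qquad C'=\st{post}+\st{tgt}(r)+D,
\]
where $\st{src}(r)$ and $\st{tgt}(r)$ are the multisets of sources and targets of $r$, and one of the following holds:
\begin{enumerate}
\item $\st{op}=\tau$ and $r$ is empty \textbf{(internal)};
\item $\st{op}={!m}$ and $r$ is a single reception of $m$ \textbf{(rendez-vous)};
\item $\st{op}={!m}$, $r$ is empty and no bystander is in $R(m)$ \textbf{(lost message)};
\item $\st{op}={!!m}$, $r$ consists of receptions of $m$ and no bystander is in $R(m)$ \textbf{(broadcast)}.
\end{enumerate}
An \emph{execution} is a sequence of consecutive steps. For protocols this is the semantics of~\cite{GSS23,GSS24}. A protocol is \emph{wait-only} if no listening state is the source of an action.

\begin{example}\label{ex:monitor}
Consider finite-state threads that share finitely many locks, finite-domain variables and condition variables. Each value of a lock or variable is a state of the net, so that one action can move a thread and update the shared memory. A call to \texttt{wait} on $m$ is an action that releases the lock and puts the thread in a state whose only transition is a reception of $m$. This reception leads to a non-listening state, where the thread competes for the lock. The calls \texttt{notify} and \texttt{notifyAll} are $!m$ and $!!m$. (We do not model time-outs or spurious wake-ups.) The net is conservative unless threads are created or destroyed.
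\end{example}

\subsection{Verification Problems}

A configuration of a protocol is \emph{initial} if it is non-empty and all its processes are in $\qin$. A step \emph{leaves} the states that occur in $\st{pre}+\st{src}(r)$. A state is \emph{frozen} in an infinite execution if, from some point on, it is occupied and never left. Below, $I$ and $F$ are semilinear sets of configurations, $\mathcal B$ is a B\"uchi automaton over the actions, and $\mathcal F\subseteq 2^Q$.

\begin{center}
\begin{tabular}{|l|p{10.4cm}|}
\hline
\textbf{Problem} & \textbf{Question}\\ \hline\hline
\Synchro & Does a given protocol have a \emph{successful} execution, that is, one from an initial configuration to one with all processes in $q_f$?\\ \hline
\RepCover & Does a given protocol have an infinite execution, from an initial configuration, that uses a given action infinitely often?\\ \hline
\Reach & Does a given net have an execution from $I$ to $F$?\\ \hline
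\Live & Does a given conservative net have an infinite execution from $I$ whose actions are accepted by $\mathcal B$ and whose set of frozen states is in $\mathcal F$?\\ \hline
\end{tabular}
\end{center}

\begin{remark}
\Synchro\ is a case of \Reach. So is the reachability of a deadlock, since an action is enabled exactly when $C\geq\st{pre}$. \RepCover\ is a case of \Live. The family $\mathcal F$ expresses fairness (no thread stays forever in a state where it should make progress) and starvation (a waiting thread is never woken up). One thread can be followed individually by giving it its own copy of the states.
\end{remark}

\subsection{Signatures}

A \emph{type} is a finite non-empty set of messages, possibly extended with a symbol $\star$. The type of a listening state is the set of messages it listens to, together with $\star$ if the state occurs in the $\st{pre}$ of some action.

\begin{definition}
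A \emph{signature} is a triple $H=(V,E,B)$, where $(V,E)$ is a finite directed graph whose vertices are types, and $B$ is a finite set of messages. A message that does not occur in $H$ is \emph{fresh}. A net \emph{conforms} to $H$ if:
\begin{itemize}
\item the type of each listening state is in $V$, or is $\{m\}$ with $m$ fresh;
\item each reception from a listening state of type $A$ to one of type $A'$ has $(A,A')\in E$;
\item each message that is broadcast is in $B$ or is fresh.
\end{itemize}
\end{definition}

Thus fresh messages are ordinary condition variables, available in any number, and $H$ bounds every other way of waiting.

\begin{definition}
A vertex is \emph{rigid} if it is a subset of some $A\in V$ with $|A|\geq 2$. The \emph{core} of $H$ is the set of vertices that have a path, possibly empty, to a rigid vertex or to a cycle through at least two vertices. The signature is \emph{tame} if:
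\begin{description}
\item[(T1)] the sets $A\setminus\{\star\}$, for $A$ in the core, are totally ordered by inclusion, and
\item[(T2)] $A\cap A'\cap B=\emptyset$ for every edge $(A,A')$.
\end{description}
\end{definition}

Tameness can be checked in polynomial time. A net is \emph{tame} if its own signature, made of the types, edges and broadcast messages that occur in it, is tame. This holds whenever the net conforms to a tame signature: deleting parts of a signature can only shrink its core, and isolated fresh singletons do not change it.

\begin{example}
The nets of \cref{ex:monitor} have only singleton types and no edges, so they are tame, with an empty core. With $B=\emptyset$, every graph on $\{a\},\{a,b\},\{a,b,c\}$ is tame. A single vertex $\{a\}$ with a loop is tame exactly when $a\notin B$. The cycle $\{a\}\rightleftarrows\{b\}$ is not tame. Nor is the signature of the undecidability proof in~\cite{GSS23}, which contains two disjoint types of size two.
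\end{example}

Our main result is the following. Ackermann denotes the class $\mathbf F_\omega$ of~\cite{Sch16}, which is closed under primitive-recursive reductions.

\begin{theorem}\label{thm:main}
Let $H$ be a signature. \Synchro\ restricted to the protocols that conform to $H$ is Ackermann-complete if $H$ is tame, and undecidable otherwise.
\end{theorem}

\section{Reachability and Liveness for Tame Nets}\label{sec:tame}

We reduce to counter machines with \emph{nested zero tests}. A transition of such a machine either adds a fixed integer vector to the counters, which must stay non-negative, or checks that all counters in some set are zero. The tested sets must be totally ordered by inclusion. Reachability between two configurations of these machines was shown decidable by Reinhardt~\cite{Rei08}, and we use the following bounds.

\begin{theorem}[\cite{GCL25,CO21,Ler21}]\label{thm:vass}
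Reachability for counter machines with nested zero tests is in Ackermann. It is Ackermann-hard already without tests.
\end{theorem}

Fix a tame net and its own signature. A message $m$ is \emph{outer} if $\{m\}$ is a vertex outside the core, and \emph{inner} otherwise. The vertices outside the core are singletons, their only cycles are loops, and no edge leads from them to the core. So we can list the outer messages as $m_1,\dots,m_n$ in such a way that, with $Q_i=R(m_i)$:
\begin{description}
\item[(F1)] the states of $Q_i$ listen only to $m_i$ and occur in no $\st{pre}$;
\item[(F2)] a reception from $Q_i$ leads to a non-listening state or to some $Q_j$ with $j\geq i$.
\end{description}
Conditions (T1) and (T2) give two more facts:
\begin{description}
\item[(F3)] the sets $R(m)$, for $m$ inner, are totally ordered by inclusion;
\item[(F4)] if $m$ is broadcast by some action, then no reception of $m$ leads to $R(m)$.
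\end{description}
For (F3), note that all states listening to an inner message have their type in the core. Two states in $R(m)\setminus R(m')$ and $R(m')\setminus R(m)$ would thus contradict (T1).

\subsection{Certified Executions}

By (F3), the inner messages can be handled by nested zero tests. For the outer messages we first drop the tests. A \emph{relaxed} step is defined like a step, except that the condition on bystanders is not required for outer messages. It is \emph{exact} if it is a step. A relaxed step that sends $m_i$ is an \emph{$i$-step}. It is \emph{open} if it is a broadcast or if $r$ is empty. Only open steps can be inexact, and an open $i$-step is exact if and only if it has no bystander in $Q_i$.

A process that misses a message and receives it later could have received it the first time. This is harmless if it then lands in a non-listening state, an observation also used for broadcasts in~\cite{GSS25}. But it may land in $Q_j$ and spoil a $j$-step that had to be exact. The next definition prevents this.

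\begin{definition}
A \emph{certified execution} is a finite relaxed execution in which some open steps are \emph{marked}, so that:
\begin{description}
\item[(C1)] every marked step is exact;
\item[(C2)] for every $i$, the last open $i$-step, if there is one, is marked;
\item[(C3)] for every marked $j$-step and every $i<j$, the last open $i$-step before it, if there is one, is marked.
\end{description}
\end{definition}

\begin{lemma}\label{lem:mark}
Every finite execution can be certified with fewer than $2^n$ marks.
\end{lemma}
\begin{proof}
All its steps are exact. For $i=n,\dots,1$, mark the $i$-steps required by (C2) and (C3). Their number $\mu_i$ satisfies $\mu_i\leq 1+\sum_{j>i}\mu_j$, so $\sum_i\mu_i\leq 2^n-1$.
\end{proof}

\begin{lemma}\label{lem:exchange}
For every certified execution there is an execution with the same first and last configurations, the same sequence of actions, and the same total multiset of receptions.
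\end{lemma}
\begin{proof}
Write $r_t$ and $D_t$ for the receptions and bystanders of step $t$. Suppose that step $t$ is inexact. It is an unmarked open $i$-step, and $D_t$ contains some $q\in Q_i$. By (C2) there is a marked $i$-step after $t$. Let $t^*$ be the first one. We claim:
\begin{equation}\label{eq:gap}
\text{no marked $j$-step with $j\geq i$ lies strictly between $t$ and $t^*$.}
\end{equation}
For $j=i$ this is the choice of $t^*$. For $j>i$, the last open $i$-step before such a step would be marked by (C3). It is not earlier than $t$ and differs from $t$, which contradicts the choice of $t^*$.

By (F1), only receptions leave $q$. As $D_{t^*}$ does not contain $q$, some step in $(t,t^*]$ uses a reception $\rho=(q,?m_i,q')$ from $q$. Let $t'$ be the first such step, so that $D_s$ contains $q$ for $t\leq s<t'$. We move $\rho$ from step $t'$ to step $t$:
\begin{itemize}
\item add $\rho$ to $r_t$ and remove $q$ from $D_t$;
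\item replace $D_s$ by $D_s-q+q'$ for $t<s<t'$;
\item remove $\rho$ from $r_{t'}$ and add $q'$ to $D_{t'}$.
\end{itemize}
The result is a relaxed execution. Indeed, $r_t$ was empty unless $t$ is a broadcast, and $q'$ listens to no inner message by (F2). The end configurations, the actions and the total multiset of receptions are unchanged.

We check that the same marks certify it. By~\eqref{eq:gap}, a marked step strictly between $t$ and $t'$ is a $j$-step with $j<i$. It remains exact, since $q'\notin Q_j$ by (F2). If $t'$ is marked, then it was open with $r_{t'}$ non-empty, so it is a broadcast. It remains open, and it remains exact by (F4). This gives (C1).

The only steps whose openness can change are the $i$-steps $t$ and $t'$, and $t'$ changes only if $t'<t^*$. By~\eqref{eq:gap}, each marked $j$-step with $j>i$ lies before $t$ or after $t^*$. So the last open $i$-step before it is unchanged, and so is the last open $i$-step of the execution. This gives (C2) and (C3).

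The sum of the positions at which receptions occur has decreased. After finitely many such moves, every step is therefore exact.
\end{proof}

\subsection{From Tame Nets to Counter Machines}

We build a machine $M$ that simulates the certified executions with fewer than $2^n$ marks. It has one counter for each state outside $\bigcup_i Q_i$, and $2^n$ copies of the counters for each $Q_i$. For each $i$, its control stores which copy of $Q_i$ is current, and a flag telling whether the last open $i$-step is unmarked. The flags are initially down. Only current copies are ever modified.

To simulate an action, $M$ subtracts $\st{pre}$, treats the operation, and adds $\st{post}$. The operations are treated as follows.
\begin{itemize}
\item For $!m$ with $m$ inner, it moves one unit along a reception of $m$, or tests $R(m)$ for zero.
\item For $!!m$ with $m$ inner, it moves any number of units along receptions of $m$, and then tests $R(m)$ for zero.
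\item For $!m_i$ it moves at most one unit along a reception of $m_i$, and for $!!m_i$ any number. If the step is open, $M$ chooses whether to mark it. If it does not, it raises flag $i$. If it does, it requires all flags $j<i$ to be down, lowers flag $i$, and switches to the next copy of $Q_i$.
\end{itemize}
By (F4), no unit moves twice during a broadcast. By (F3), the tests are nested. We require that, at the end, all flags are down and all abandoned copies are zero. The flags then enforce (C2) and (C3). An abandoned copy holds the bystanders in $Q_i$ of a marked step, so the second requirement enforces (C1).

By \cref{lem:mark,lem:exchange}, these runs of $M$ and the executions of the net realise the same end configurations, sequences of actions and multisets of receptions. The machine has exponential size, and it has no tests when the core is empty.

\begin{theorem}\label{thm:tame}
\Reach\ and \Live\ for tame nets are in Ackermann. In particular, deadlock and fair liveness are decidable for the programs of \cref{ex:monitor}, with an arbitrary number of threads (created initially, in the case of liveness).
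\end{theorem}
\begin{proof}
For \Reach, load a vector of $I$ in the counters, run $M$, check the flags, and subtract a vector of $F$ from the current counters. Then ask whether all counters can be zero, and apply \cref{thm:vass}.

For \Live\ we look for a lasso, as is done for asynchronous programs in~\cite{GM12}. An execution of a conservative net visits finitely many configurations. So a positive instance has an execution from $I$ to some $C$, followed by a non-empty loop from $C$ to $C$, such that $\mathcal B$ is in the same accepting state at both ends of the loop. We can choose the loop so that it leaves exactly the states that are left infinitely often. The frozen states are then those occupied in $C$ and not left by the loop. Conversely, iterating the loop of such a lasso gives an infinite execution with these frozen states.

We use two copies $M_1,M_2$ of $M$, run in product with $\mathcal B$. Load a vector of $I$ and run $M_1$. Then move units from the current counters of $M_1$ simultaneously to $M_2$ and to a memory, recording in the control which states occur. Run $M_2$ for at least one action, recording the states that are left. Finally, decrement the current counters of $M_2$ and the memory together. The control checks the flags and the conditions on $\mathcal B$ and $\mathcal F$, and we ask whether all counters can be zero.

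The counters of $M_1$ are not touched once $M_2$ has started, so they must be zero from then on. We may thus add all of them to every test of $M_2$, which makes the tests nested.
\end{proof}

\section{Undecidability of \Synchro}\label{sec:undec}

We now prove the lower bounds of \cref{thm:main}. There are four obstructions to tameness.

\begin{lemma}\label{lem:cases}
A signature that is not tame contains one of the following:
\begin{description}
\item[(a)] a cycle through $k\geq 2$ distinct singleton vertices;
\item[(b)] an edge $(A,A')$ with $A\cap A'\cap B\neq\emptyset$;
\item[(c)] two rigid vertices whose sets of messages are incomparable;
\item[(d)] an edge from a non-rigid vertex to a rigid one.
\end{description}
\end{lemma}
\begin{proof}
If (b) fails, then (T1) is violated. If (c) fails too, the core contains a non-rigid vertex. If (d) fails too, this vertex reaches only non-rigid vertices, which are singletons. Being in the core, it reaches a cycle as in (a).
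\end{proof}

\subsection{Alternating Counter Machines}

We use machines with two counters $X,Y$ and operations $\inc c$, $\dec c$ and $\tz c$. Such a machine is \emph{alternating} if its paths consist of \emph{$X$-phases} and \emph{$Y$-phases} in turn, starting with an $X$-phase. An $X$-phase begins with $\inc Y$, continues with operations $\inc Y$ and $\dec X$, and ends with the test $\tz X$. A $Y$-phase is symmetric. In particular, \emph{whenever a counter is decremented, the other one is positive}. The final location $\ell_f$ is entered only by tests $\tz X$. The machine \emph{accepts} if, from zero counters, it can reach $\ell_f$ with $X=0$ and $Y=1$. The next lemma is Minsky's classical encoding (see \cref{app:undec}).

\begin{lemma}\label{lem:alt}
Acceptance is undecidable for alternating machines.
\end{lemma}

\subsection{Scripts}\label{sec:scripts}

In all our reductions a \emph{leader} runs a \emph{script}. This is a finite automaton, with initial location $\lambda$, whose edges carry sequences of commands. The commands are $!m$, $!!m$, $\cput(s)$ for a state $s$, and $\cget(c)$ for a counter $c$. The last two stand for $!\ms{put}_s\ ?\ms{ack}$ and $!\ms{get}_c\ ?\ms{ack}$, where these messages are fresh. Each edge is unfolded into a path of new states that starts with $\tau$. The protocol also has the transitions
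\begin{gather*}
\qin\tr{\tau}\lambda,\qquad
\qin\tr{\tau}\st{idle}_s\tr{?\ms{put}_s}\st{ready}_s\tr{!\ms{ack}}s,\qquad
q_f\tr{?w}\bot,\\
\st{out}_c\tr{\tau}\st{box}_c\tr{?\ms{get}_c}\st{got}_c\tr{!\ms{ack}}\st{done}\tr{\tau}q_f,
\end{gather*}
where $\bot$ has no outgoing transition. The only way out of the script is a \emph{final transition} to $q_f$, labelled $!w$ or $!!w$.

Each reduction adds further transitions. They do not use the messages $\ms{put}_s,\ms{get}_c,\ms{ack}$, do not lead into the script, and leave $q_f$ only for $\bot$. If the final transition is labelled $!w$, we also require:
\begin{description}
\item[($*$)] every path to $q_f$ from another state of $R(w)$ uses a reception of some $\ms{get}_c$.
\end{description}
To give a state a prescribed type, we add a transition to $\bot$ for each missing message, and a $\tau$-transition to $\bot$ for a missing $\star$. A successful execution takes none of these transitions.

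The acknowledgements, and the use of $q_f$ to exclude a second leader, are adapted from~\cite{GSS23}. They give the following lemma, proved in \cref{app:undec}.

\begin{lemma}\label{lem:leader}
In a successful execution, exactly one process enters the script. Each command $\cput(s)$ brings exactly one new process to $s$. Each command $\cget(c)$ \emph{collects} exactly one process that has entered $\st{out}_c$, and moves it to $\st{done}$. Both effects take place before the leader continues.
\end{lemma}

Take $w$ fresh, and translate $\inc c$ by $\cput(\st{out}_c)$ and $\dec c$ by $\cget(c)$ in a machine without tests. The protocol conforms to every signature. It has a successful execution if and only if the machine can go from zero counters to its final location with zero counters. Hence \Synchro\ is Ackermann-hard for every $H$, essentially as noted in~\cite{GSS23}. With \cref{thm:tame}, this proves the first half of \cref{thm:main}.

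For the second half, the script is an alternating machine in which each operation is replaced by a \emph{block} of commands, followed by an \emph{epilogue} that starts in $\ell_f$. Each counter $c$ has a \emph{chain} of listening states that ends in $\st{out}_c$. The block for $\inc c$ puts a \emph{$c$-process} in the first state of this chain, and the block for $\dec c$ ends with $\cget(c)$. A $c$-process is \emph{live} until it is collected, and it has \emph{exited} once it has left its chain.

Let the value of $c$ be the number of live $c$-processes. By \cref{lem:leader}, a successful execution follows a path of the machine and updates these values correctly. Every epilogue will contain one $\dec Y$ and no $\dec X$. Since all $c$-processes put before it must be collected, it starts with $X=0$ and $Y=1$. So the machine accepts provided that \emph{every test is executed on a counter of value zero}.

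Conversely, to simulate an accepting run we take one leader and one idle process for each $\cput$. The processes in $\st{done}$ stay there until the leader has finished. It will only remain to say who receives each message.

\subsection{Cycles of Single-Message States}

Assume (a), with the cycle $\{m_1\}\to\{m_2\}\to\dots\to\{m_k\}\to\{m_1\}$, and let $w=m_1$. We use three chains, in which a state with index $i$ listens only to $m_i$:
\begin{gather*}
y_1\tr{?m_1}y_2\tr{?m_2}\st{out}_Y,\\
x_2\tr{?m_2}\cdots\tr{?m_k}x_1\tr{?m_1}\st{out}_X,\qquad
s_2\tr{?m_2}\cdots\tr{?m_k}s_1\tr{?m_1}\bot,
\end{gather*}
where $s_1=q_f$. We add the loops $(\st{done},!m_i,\st{done})$ for $2\leq i\leq k$. The blocks are as follows.
\begin{center}
\begin{tabular}{llll}
\toprule
 & increment & decrement & test\\ \midrule
$X$ & $\cput(x_2)$ & $!m_2\cdots{!m_k}\ !m_1\ \cget(X)$ & $!m_2$\\
$Y$ & $\cput(y_1)$ & $!m_1\ !m_2\ \cget(Y)$ & $!m_3\cdots{!m_k}\ !m_1$\\ \bottomrule
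\end{tabular}
\end{center}
The epilogue is $\cput(s_2)$ followed by the blocks for $\dec Y$ and $\tz Y$. Its last $!m_1$ is the final transition. The process put in $s_2$ is the \emph{sentinel}. We count it as an $X$-process with its own chain, so the epilogue is a $Y$-phase. The sentinel is never collected. The protocol conforms to $H$ and satisfies ($*$).

An accepting run is simulated as follows. Between blocks, all live processes are in the first states of their chains. A decrement takes one process through its whole chain. All messages of a test are lost: the first state of the tested counter is empty, and the first state of the other one listens to none of them. After the final transition, a process in $\st{done}$ sends $m_2,\dots,m_k$, which brings the sentinel to $q_f$.

For the converse, the idea is that a wrong test pushes some process ahead of schedule, and that this can never be repaired. Call a configuration \emph{$c$-good} if no live $c$-process has exited and every live process of the other counter is in the first state of its chain. A configuration between two blocks is \emph{good} if it is $c$-good, where the next block belongs to a $c$-phase. Just after the final transition, good means $X$-good.

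\begin{lemma}\label{lem:good}
In a successful execution, a block that ends in a good configuration also starts in one. If the block is a test, the tested counter has value zero.
\end{lemma}
\begin{proof}
Processes only move forward along their chains. This settles increments. It also means that a process found in its first state at the end of a block has not moved, and that one that has not exited by then had not exited before. The argument allows for the extra messages sent from $\st{done}$.

\emph{Decrement of $c$.} The other counter is positive, and its processes stay in their first state throughout the block. That state listens to the last message sent before $\cget(c)$, which is $m_1$ for $c=X$ and $m_2$ for $c=Y$. So this message is not lost, and it is received in the last state of the chain of $c$. The receiver exits during the block. As the block ends in a $c$-good configuration, the receiver is the process that is collected. Every other $c$-process live at the start is still live at the end. Hence none had exited at the start.

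\emph{Test of $X$.} The block ends in a $Y$-good configuration. So $m_2$ is lost, since a receiver would be an $X$-process leaving its first state or a $Y$-process exiting. At that moment $x_2$ and $y_2$ are therefore empty. All live $X$-processes are in $x_2$, so $X=0$. No live $Y$-process has exited or is in $y_2$, so all are in $y_1$. The block thus starts in an $X$-good configuration.

\emph{Test of $Y$.} The block ends in an $X$-good configuration. In the same way $m_1$ is lost, so $y_1$, $x_1$ and $s_1$ are empty at that moment, and $Y=0$. Suppose that some live $X$-process is beyond its first state when the block starts. It has not exited, so its index is in $\{3,\dots,k,1\}$. For $i\geq 3$, only $X$-processes listen to $m_i$. By induction on $i$, once the leader has sent $m_i$, some $X$-process has its index in $\{i+1,\dots,k,1\}$. Hence $x_1$ or $s_1$ is occupied when $m_1$ is sent, a contradiction. The block thus starts in a $Y$-good configuration.
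\end{proof}

Just after the final transition of a successful execution, the sentinel is the only live process. It has not exited, since it would be in $\bot$. This configuration is good, so by backward induction every test is correct. This settles case (a). Taking $k=2$ answers the question of~\cite{GSS23}.

\begin{corollary}\label{cor:single}
\Synchro\ is undecidable for wait-only protocols without broadcast in which every listening state has exactly one outgoing transition.
\end{corollary}

\subsection{Broadcasts That Lead to a Listener}

Assume (b), with $m\in A\cap A'\cap B$, and let $w=m$. The chains are
\[
x\tr{?m}x'\tr{?m}\st{out}_X,\qquad y\tr{?m}y'\tr{?m}\st{out}_Y,\qquad s\tr{?m}q_f\tr{?m}\bot,
\]
where $x,y,s$ have type $A$ and $x',y',q_f$ have type $A'$. The block for $\dec c$ is $!m\ \cget(c)$, and both tests are $!!m$. The epilogue puts the sentinel in $s$ and runs the blocks for $\dec Y$ and $\tz Y$. The last broadcast is the final transition.

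To simulate an accepting run, we keep the $c$-processes in their second state during a $c$-phase, and the others in their first state. The message of $\dec c$ is received by a $c$-process. A test moves the other processes to their second state. The final broadcast brings the sentinel to $q_f$ together with the leader.

\Cref{lem:good} holds for this protocol too. Increments are as before. During a $c$-phase no $c$-process is in its first state, because the preceding broadcast, if any, emptied that state and nothing is put there. So the message of a decrement, which is not lost and does not move the other counter, makes a $c$-process exit. We conclude as before.

Now suppose that a test of $c$ ends in a good configuration. Every live $c$-process is then in its first state, which the broadcast has just emptied, so $c=0$. No live process of the other counter has exited, so all of them were in their first state before the broadcast. The block thus starts in a $c$-good configuration. Backward induction settles case (b).

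\subsection{Rigid Types}

In the last two cases $w$ is fresh, the final transition is labelled $!w$, and there is no sentinel. We first show that a message $z$ of a rigid vertex can be sent in a blocking way. Choose $G\in V$ with $z\in G$ and $|G|\geq 2$. We add a \emph{guard} state $g_z$ of type $G$, a fresh message $\ms{bye}$ and a command $\force(z)$.
\begin{itemize}
\item If $G$ contains a message $z'\neq z$, add $g_z\tr{?z'}g'_z\tr{!\ms{bye}}\st{done}$, and let $\force(z)$ be the sequence $\cput(g_z)\ !z\ !z'\ ?\ms{bye}$.
\item Otherwise $G=\{z,\star\}$. Add $g_z\tr{!\ms{bye}}\st{done}$, and let $\force(z)$ be $\cput(g_z)\ !z\ ?\ms{bye}$.
\end{itemize}
In both cases $z$ leads from $g_z$ to $\bot$. Only the leader will send messages of $H$.

Consider a successful execution. Each $\force$ brings in one guard and needs one $\ms{bye}$, and a guard sends $\ms{bye}$ only once. By induction, all earlier guards are gone when a $\force$ starts. The new guard must send $\ms{bye}$ after $z$, and it must be the receiver of $z'$ if there is one. It is therefore in $g_z$ when $z$ is sent. So $z$ is not lost, and it is received by some process other than the guard. Conversely, if such a receiver is available, $\force(z)$ can be executed with no other effect.

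\smallskip\noindent\emph{Case (c).} This case generalises the undecidability proof of~\cite{GSS23}. Let $A_X,A_Y$ be rigid vertices, with messages $z_X\in A_X\setminus A_Y$ and $z_Y\in A_Y\setminus A_X$. The chain of $c$ is a single state of type $A_c$, which leads to $\st{out}_c$ on $z_c$. The block for $\dec c$ is $\force(z_c)\ \cget(c)$, and the block for $\tz c$ is $!z_c$. The epilogue is the block for $\dec Y$ followed by the final transition. An accepting run is simulated directly, the message of each test being lost.

In a successful execution, each $\force(z_c)$ makes one $c$-process exit. The total number of such exits equals the number of commands $\cget(c)$, which is the number of commands $\force(z_c)$. So there are no other exits. Hence, between blocks, all live $c$-processes are in their chain, and the message of every test is lost. Every test is thus correct.

\smallskip\noindent\emph{Case (d).} Let $(\{m\},A)$ be the edge, and let $z$ be a message of $A$. As $\{m\}$ is not rigid, $m$ belongs to no rigid vertex. The chains are
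\[
x\tr{?m}x'\tr{?z}\st{out}_X,\qquad y\tr{?z}\st{out}_Y,
\]
where $x$ has type $\{m\}$ and $x',y$ have type $A$. The block for $\dec X$ is $!m\ \force(z)\ \cget(X)$, and the block for $\dec Y$ is $\force(z)\ \cget(Y)$. The tests of $X$ and $Y$ are $!m$ and $!z$. The epilogue consists of the blocks for $\dec Y$ and $\tz Y$, followed by the final transition. An accepting run is simulated by keeping $x'$ empty between blocks, so that the messages of the tests are lost.

In a successful execution, each $\force(z)$ causes one exit. By the same count as in case (c), there are no other exits. By induction, no live process has exited between blocks, and the process that exits during $\dec c$ is a $c$-process. The message of a test of $Y$ is lost, so $y$ and $x'$ are both empty at that moment, and the test is correct.

Suppose that a test of $X$ is executed with $X>0$. Then $x'$ is occupied after it. It stays occupied during the following $Y$-phase, in which only $Y$-processes exit. This phase, or the epilogue, ends with a test of $Y$, at which $x'$ is empty. This is a contradiction.

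\smallskip
With \cref{lem:cases,lem:alt}, this completes the proof of \cref{thm:main}.

\section{Undecidability of Repeated Coverability}\label{sec:rep}

By \cref{thm:tame}, \RepCover\ is decidable for tame protocols. It is also decidable for wait-only protocols that use only broadcast~\cite{GSS25}. We show that being wait-only is not enough when both primitives are used.

The protocol will evaluate products of matrices. Let $S$ and $\Gamma$ be finite sets, with $e\in S$, weights $\sigma\in\{-1,0,1\}^S$ and matrices $M_a\in\nat^{S\times S}$ for $a\in\Gamma$. For $u=a_1\cdots a_l\in\Gamma^*$, let $f(u)=e\,M_{a_1}\cdots M_{a_l}\,\sigma$, where $e$ is read as a unit row vector. The following is a form of a classical result on rational series~\cite{SS78} (see \cref{app:rep}).

\begin{lemma}\label{lem:series}
It is undecidable whether $f(u)=0$ for some $u$, even when $f\geq 0$.
\end{lemma}

The elements of $S$ are states of the protocol, and the elements of $\Gamma\cup\{\#\}$ are its broadcast messages. It has the following transitions.
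\begin{itemize}
\item \emph{Broadcasts.} We have $\qin\tr{!!\#}e$, and $\qin\tr{!!a}\qin$ for $a\in\Gamma$.
\item \emph{Matrices.} For $s\in S$ and $a\in\Gamma$, list row $s$ of $M_a$ as a multiset $t_1+\dots+t_d$. There is a path from $s$ to $\qin$, through new states, labelled $?a\ ?\ms{fork}_{t_1}\cdots{?\ms{fork}_{t_d}}$ followed by $d$ times $!\ms{refund}$. The states of this path that listen to a fork go to a sink $\bot$ on every broadcast message.
\item \emph{Forks.} We have $\qin\tr{!\ms{lend}}\st{debt}\tr{?\ms{refund}}\qin$, and $\qin\tr{\tau}\st{idle}\tr{?\ms{lend}}\st{ready}\tr{!\ms{fork}_t}t$ for each $t\in S$.
\item \emph{Weights.} On receiving $\#$, a state $s\in S$ goes to $\st{plus}$, $\st{minus}$ or $\qin$ when $\sigma(s)$ is $1$, $-1$ or $0$, respectively. Finally, $\st{minus}\tr{!\ms{pair}}\qin$ and $\st{plus}\tr{?\ms{pair}}\qin$.
\end{itemize}
This protocol is wait-only. The action to be repeated is $\qin\tr{!!\#}e$.

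\begin{theorem}\label{thm:rep}
\RepCover\ is undecidable for wait-only protocols.
\end{theorem}
\begin{proof}
Suppose that $f(u)=0$, and take enough processes. After a first $\#$, one process is in $e$ and the others are in $\qin$. Broadcast the letters of $u$. After each letter, supply exactly the forks that are awaited, and let the refunds empty $\st{debt}$. This multiplies the population of $S$ by the matrix of the letter. The next $\#$ sends equally many processes to $\st{plus}$ and to $\st{minus}$, and they return to $\qin$ in pairs. We are back in the same configuration, so this can be repeated forever.

Suppose now that $f\geq 1$ everywhere, and that an execution with $N$ processes broadcasts $\#$ infinitely often. In every prefix of it,
\[
\text{forks sent}\ \leq\ \text{lends sent}\ \leq\ N+\text{refunds sent}\ \leq\ N+\text{forks received}.
\]
So at most $N$ forks are lost. Also, at most $N$ processes enter $\bot$. Consider a suffix in which neither happens.

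In this suffix, nobody awaits a fork at the time of a broadcast. Just after $\#$, the population of $S$ is $e$, and it cannot change before the next broadcast. If the population is $v$ when $a$ is broadcast, these processes receive all their forks before the next broadcast, and no other fork is sent. The population is then $vM_a$.

Hence each further $\#$ sends $f(u)\geq 1$ more processes to $\st{plus}$ than to $\st{minus}$, where $u$ is the word broadcast since the previous $\#$. But each departure from $\st{plus}$ needs a departure from $\st{minus}$, so the total excess is at most $N$. This is a contradiction, and \cref{lem:series} concludes the proof.
\end{proof}

\section{Conclusion}

We have determined, for every signature, whether \Synchro\ is decidable. The number of messages that a state awaits is not the deciding factor. Nested sets of messages can be handled, whereas two single messages awaited in both orders cannot. Condition variables fall on the decidable side, where their reachability and liveness problems reduce to Petri net reachability.

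Some questions remain. Our signatures allow a rendez-vous on every message. A finer classification, with messages that can only be broadcast, would also contain the decidability result of~\cite{GSS25} for \Synchro. We have not classified the non-tame signatures for \RepCover, and our liveness procedure does not handle unbounded thread creation during an execution.

\appendix

\section{Proofs of \cref{sec:undec}}\label{app:undec}

\subsection{Proof of \cref{lem:alt}}

It is undecidable whether a two-counter machine can go from zero counters to its final location with zero counters~\cite{Min67}. We represent its values $(i,j)$ by $X=0$ and $Y=2^i3^j$, starting with the phase $\inc Y;\ \tz X$. An operation on the counter attached to the prime $p$ is replaced by an automaton, on new locations, for one of these regular expressions:
\begin{center}
\begin{tabular}{ll}
increment: & $\big((\inc X)^p\,(\dec Y)\big)^+$\\
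decrement: & $\big((\inc X)\,(\dec Y)^p\big)^+$\\
zero test: & $\big((\inc X)(\dec Y)\big)^h\,\big(((\inc X)(\dec Y))^p\big)^*$ for some $1\leq h<p$.
\end{tabular}
\end{center}
Each is followed by $(\tz Y)\,\big((\inc Y)(\dec X)\big)^+\,(\tz X)$. The first multiplies $Y$ by $p$. The second divides $Y$ by $p$, and can be completed only if $p$ divides $Y$. The third leaves $Y$ unchanged, and can be completed only if $p$ does not divide $Y$. The resulting machine is alternating, and the values $(0,0)$ are represented by $Y=1$.\qed

\subsection{Proof of \cref{lem:leader}}

A process that does not enter the script needs a message $\ms{put}_s$ to reach $q_f$, so some process enters the script. Every such process takes the final transition. Consider the last time this happens. No message $\ms{get}_c$ is sent afterwards.

If there is a second leader, it is in $q_f$ at that moment, and it listens to $w$. A broadcast would send it to $\bot$. So the message is sent by $!w$, is not lost, and is received in a state of $R(w)$ other than $q_f$. By ($*$), the receiver cannot reach $q_f$ any more. Hence the leader is unique.

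We show by induction that the states $\st{ready}_s$ and $\st{got}_c$ are empty between commands. The leader sends $\ms{put}_s$ or $\ms{get}_c$ and, in the same step, starts to wait for $\ms{ack}$. If its message is lost, no acknowledgement can ever be sent, and the execution is not successful. So exactly one process enters $\st{ready}_s$ or $\st{got}_c$. The leader, which is the only listener of $\ms{ack}$, continues exactly when this process moves to $s$ or to $\st{done}$.\qed

\section{Proof of \cref{sec:rep}}\label{app:rep}

\subsection{Proof of \cref{lem:series}}

Take an instance $(\alpha_a,\beta_a)_{a\in\Gamma}$ of Post's correspondence problem~\cite{Pos46} over the digits $\{1,2\}$. For $u\in\Gamma^*$, let $x$ and $y$ be the values in base $3$ of the two concatenations. They are equal exactly when the two words are equal. Appending a letter to $u$ maps $(x,y)$ to $(bx+c,\ b'y+c')$, with $b,c,b',c'\in\nat$ depending only on the letter.

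Let $\varepsilon$ be $1$ if $u$ is empty and $0$ otherwise, and consider the vector
\[
(\varepsilon,\ 1-\varepsilon,\ x,\ y,\ x^2,\ y^2,\ 2xy).
\]
Appending a letter acts on it by a matrix over $\nat$, the constant $1$ being the sum of the first two coordinates. For the empty word it is the first unit vector, which we take as $e$. With $\sigma=(1,0,0,0,1,1,-1)$ we obtain $f(u)=\varepsilon+(x-y)^2$. This is non-negative, and it is zero exactly when $u$ is a solution.\qed

\end{document}
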